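\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\mm}{\mathbf m}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The range of universality at the edge]{The range of universality at the edge of the spectrum for unitary, orthogonal, symplectic and general $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

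\begin{abstract}
Deift and Gioev proved edge universality for $\beta=1,2,4$ and polynomial potentials on each fixed half-line of the edge variable. We determine, for every $\beta>0$, how far into the spectrum universality extends in total variation. With the usual linear scaling, the eigenvalues in $[-\ell,\infty)$ are asymptotically indistinguishable from the Airy$_\beta$ process if and only if $\ell=o(N^{4/15})$, and we compute the limiting distance at the threshold. After unfolding by the equilibrium measure, the $k$ largest eigenvalues are jointly indistinguishable from the $k$ largest Airy$_\beta$ points if and only if $k=o(N)$. For $k\ge\log^2N$ the distance is $O((k/N)^{1/3})$. Up to a logarithmic factor, this bound holds at every square root edge of every confining real analytic potential.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the range of validity of the edge universality theorem of Deift and Gioev \cite{DG}. We first fix the setting. For $\beta>0$, consider $N$ real eigenvalues with joint density
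\begin{equation}\label{PN}
\frac1{\mathcal Z_N}\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_je^{-\beta NV_N(\lambda_j)/2}.
\end{equation}
The values $\beta=1,2,4$ give the orthogonal, unitary and symplectic ensembles. We make two standing assumptions.

\smallskip
\noindent(V1) The functions $V_N$ are real on $\R$, holomorphic in a fixed neighborhood of $\R$, and converge there locally uniformly to a function $V$. Moreover $V_N(x)\ge(2+c)\log(1+|x|)-C$ on $\R$, with $c>0$.
\smallskip

Let $\mu_N$ be the equilibrium measure of $V_N$, and set
$$
y_N(z)=\frac{V_N'(z)}2-\int\frac{d\mu_N(t)}{z-t},\qquad
\phi_N(x)=\frac{V_N(x)}2-\int\log|x-t|\,d\mu_N(t)-l_N .
$$
The constant $l_N$ is such that $\phi_N\ge0$, with equality on $\supp\mu_N$. The supports lie in a fixed compact set, $Q_N=y_N^2$ extends holomorphically across $\R$, and $\mu_N$ has density $\pi^{-1}\sqrt{(-Q_N)_+}$ (see \cite{DKM,ST}). These objects converge to the corresponding objects $\mu,y,\phi,Q$ for $V$.

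\smallskip
\noindent(V2) The point $b$ is the right endpoint of an interval of $\supp\mu$, and $Q'(b)\ne0$.
\smallskip

We call $V$ \emph{one-cut regular} if $\supp\mu=[a,b]$, the only zeros of $Q$ in $[a,b]$ are simple zeros at $a$ and $b$, and $\phi>0$ off $[a,b]$. In that case $V_N$ is also one-cut regular for large $N$.

Fix $\epsilon_0>0$ with $Q>0$ on $(b,b+\epsilon_0]$. Number the eigenvalues in decreasing order so that $\lambda_1$ is the largest one below $b+\epsilon_0$. Eigenvalues above this point get labels $j\le0$, and missing entries of $(\lambda_1,\dots,\lambda_k)$ are set to $-\infty$. In the one-cut regular case $\lambda_1$ is the largest eigenvalue with probability tending to one.

The function $Q_N$ has a simple zero $b_N\to b$. The maps
$$
\vartheta_N(z)=\Big(\frac32\int_{b_N}^zy_N\Big)^{2/3}
$$
are conformal in a fixed disc about $b$ and converge there to a map $\vartheta$. We extend $\vartheta_N$ in any way to an increasing homeomorphism of $\R$. The \emph{linearly scaled} and the \emph{unfolded} eigenvalues are
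\begin{equation}\label{scal}
\xi_j=N^{2/3}\vartheta_N'(b_N)(\lambda_j-b_N),\qquad X_j=N^{2/3}\vartheta_N(\lambda_j).
\end{equation}
Near the edge, in the variable $X$, we have $N\phi_N=\frac23X_+^{3/2}$, and the density of $N\mu_N$ is exactly
$$
\rho(X)=\pi^{-1}\sqrt{(-X)_+}.
$$
For $V_N=\lambda^2/2$ and fixed $k$, the vector $(\xi_1,\dots,\xi_k)$ converges in law \cite{RRV}. The limits $\mathfrak a_1>\mathfrak a_2>\cdots$ are the points of the Airy$_\beta$ process.

The weights in \cite{DG} are $e^{-P(x)}$, with $P$ a polynomial of degree $2m$ and positive leading coefficient. A dilation by a multiple of $N^{1/(2m)}$ brings them to the form \eqref{PN} with $V=\mathrm{const}\cdot\lambda^{2m}$, and $\xi$ is then the edge variable of \cite{DG} (up to a factor $2^{2/3}$ for $\beta=4$). Theorem 1.1 of \cite{DG} states that, for $\beta=1,2,4$, the correlation kernels converge to their Airy limits uniformly on each \emph{fixed} half-line $[L_0,\infty)$. Such a half-line contains $O(1)$ eigenvalues. We ask how fast $L_0$ may tend to $-\infty$ if \emph{all} statistics of the eigenvalues in it are to remain universal.

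Let $\|\pi-\pi'\|=\sup_E|\pi(E)-\pi'(E)|$ be the total variation distance, and put
$$
d_N(k)=\big\|\Law(X_1,\dots,X_k)-\Law(\mathfrak a_1,\dots,\mathfrak a_k)\big\|.
$$
Let $D_N(\ell)$ be the total variation distance between the point processes $\{\xi_j\}_{j\ge1}$ and $\{\mathfrak a_j\}_{j\ge1}$, both restricted to $[-\ell,\infty)$. Finally, summing over all $N$ eigenvalues, put
$$
\Delta=\sum_j\delta_{\lambda_j}-N\mu_N,\qquad
\Gamma_N=1+\sup_{\|f\|_{C^{10}(\R)}\le1}\Big(\E\Big|\int f\,d\Delta\Big|^2\Big)^{1/2}.
$$
Our main results are the next two theorems and their corollary.

\begin{theorem}\label{thm1}
Let $\beta>0$ and assume {\rm(V1), (V2)}.
\begin{enumerate}
\item[(i)] For all large $N$ and all $k\ge1$,
\begin{equation}\label{main}
d_N(k)\le C\,\Gamma_N\Big(\frac{k+\log^2N}N\Big)^{1/3},\qquad\Gamma_N\le C\log^2N .
\end{equation}
\item[(ii)] If $V$ is one-cut regular, then $\Gamma_N\le C$, and
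$$
d_N(k_N)\to0\quad\text{if and only if}\quad k_N=o(N).
$$
\item[(iii)] If $V_N=\lambda^2/2$ and $\beta\ne2$, then $\liminf_Nd_N(\lfloor tN\rfloor)\ge ct^{1/3}$ for all small $t>0$. Thus the exponent in \eqref{main} cannot be improved in general.
\end{enumerate}
\end{theorem}

The map $\vartheta$ is not affine, since otherwise $Q=\vartheta\vartheta'^2$ would be negative on a half-line. Hence there are $p\ge2$ and $\kappa\ne0$ such that
$$
\vartheta(\lambda)=s+\kappa s^p+O(s^{p+1}),\qquad s=\vartheta'(b)(\lambda-b).
$$

\begin{theorem}\label{thm2}
Let $\beta>0$ and assume {\rm(V1), (V2)}. Suppose that $p=2$, or that $V_N=V$ for all $N$. Then as $N\to\infty$, uniformly in $\ell\ge0$,
\begin{equation}\label{prof}
D_N(\ell)=\erf\bigg(\sqrt{\frac{\beta A_p}8}\,\frac{|\kappa|\,\ell^{p+1/2}}{N^{2(p-1)/3}}\bigg)+o(1),
\qquad A_p=\frac{2p+1}4\binom{-1/2}p^2 .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
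Let $\beta>0$ and let the weight be $e^{-P}$, where $P$ is any real polynomial of degree $2m$ with positive leading coefficient. Then \eqref{prof} holds with
$$
p=2,\qquad A_2=\frac{45}{256},\qquad\kappa=\frac{16m-13}{60\,m^{2/3}}.
$$
The total variation distance to the Airy$_\beta$ process tends to zero
\begin{enumerate}
\item[(i)] for the $\xi_j$ in $[-\ell_N,\infty)$ if and only if $\ell_N=o(N^{4/15})$, and for $(\xi_1,\dots,\xi_{k_N})$ if and only if $k_N=o(N^{2/5})$;
\item[(ii)] for the $X_j$ in $[-\ell_N,\infty)$ if and only if $\ell_N=o(N^{2/3})$, and for $(X_1,\dots,X_{k_N})$ if and only if $k_N=o(N)$.
\end{enumerate}
\end{corollary}

\begin{remark}
Theorem \ref{thm1}(i) and Theorem \ref{thm2} allow any number of cuts, and arbitrary singular points away from $b$. For a fixed regular potential with several cuts, $\int f\,d\Delta$ has bounded mean and variance for smooth $f$ \cite{Sh2}. Then $\Gamma_N$ is bounded, by the uniform boundedness principle, and $k=o(N)$ is again sufficient. For singular potentials we obtain only the range $k=o(N/\log^6N)$.
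\end{remark}

\begin{remark}
The case $k=1$ of \eqref{main} gives a power rate for the largest eigenvalue, also for $\beta=1$ and odd $N$. Neither a rate for $\beta=1$ nor odd $N$ is treated in \cite{DG}. Our statements concern the point processes, however, and we do not reprove the pointwise kernel estimates. For $\beta=2$ and a fixed half-line, the rate $N^{-2/3}$ in \cite{DG} is better than \eqref{main}.
\end{remark}

We now describe earlier work. For boundedly many eigenvalues, edge universality was extended to analytic potentials with $\beta=1$ by Shcherbina \cite{Sh1}. General $\beta$ was treated by Bourgade, Erd\H os and Yau \cite{BEY}, by Krishnapur, Rider and Vir\'ag \cite{KRV}, and by Bekerman, Figalli and Guionnet \cite{BFG}. See \cite{Be} for several cuts and \cite{BH} for a recent approach through loop equations. Rates and expansions on fixed half-lines, for the classical values of $\beta$, are studied in \cite{JM,Bo,LMZ}.

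The following results are closest to ours. In \cite{BEY} the indices may grow like $N^{2/5-\epsilon}$, but the observables are smooth functions of a bounded number of eigenvalues. The maps of \cite{BFG} carry one ensemble to another of the same size, with a small error in total variation, but they depend on the whole configuration. For $\beta=2$, Kriecherbauer, Schubert, Sch\"uler and Venker \cite{KSSV} give global asymptotics of the kernel in which the unfolding map appears, and the exponent $4/15$ is known from the upper tail \cite{EKS}. Kwak \cite{Kw} couples tridiagonal models to the stochastic Airy operator at the optimal Hilbert--Schmidt rate. As far as we know, the total variation thresholds above are new even for the Gaussian ensembles.

The proof of \eqref{main} compares two ensembles directly. As in \cite{BEY}, we condition on the eigenvalues far from the edge. Unfolding produces a smooth pair interaction, as in \cite{Sh3}, and a Hubbard--Stratonovich variable makes this interaction the same for both ensembles. We then exhibit an explicit flow which, in a time of order $N^{-1/3}$, moves either conditional law past the other in the order of Holley and Preston. Two laws in this order have a monotone likelihood ratio, so their distance is attained on an increasing event. What remains is the cost of moving $k$ eigenvalues along the flow, which is a Fisher information of order $k^{2/3}$.

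Section \ref{s2} deduces the results from four propositions. Three of these concern rigidity and linear statistics and are proved in Section \ref{s3}. The comparison is carried out in Section \ref{s4}.

\smallskip
\noindent\textbf{Notational remark:} $N$ is always large. Positive constants $c,C$ may depend on $\beta$ and on the potentials, but not on $N,k,\ell$. We write $v[x,t]=(v(x)-v(t))/(x-t)$, and we fix a smooth function $\chi$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$.

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and Corollary \ref{cor}}\label{s2}

\subsection{The key estimates}
Write the relation between the variables in \eqref{scal} as $X=\zeta(\xi)$. Let $R=\epsilon_1N^{2/3}$, with $\epsilon_1$ so small that $\zeta$ is holomorphic with $|\zeta'-1|\le1/10$ in $|z|<100R$, and that $\xi=100R$ lies below $b+\epsilon_0$. Put $\cN(s)=\int_s^\infty\rho$. With $M$ as in the next proposition, define $\gamma_s$ by $\cN(\gamma_s)=s$ for $s>0$, and put $\gamma_s=M^{2/3}$ for $s\le0$.

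\begin{proposition}\label{rig}
There are an integer $M\asymp\log^2N$ and an event $\cG$ of probability at least $1-N^{-100}$ on which $N\phi_N(\lambda_j)\le C\log N$ for all $j$, and $|\Delta(I)|\le M$ for all intervals $I$.
\end{proposition}

It follows that on $\cG$ the measure $\Delta$ is supported in a fixed interval $[-B,B]$, and that
\begin{equation}\label{box}
\gamma_{j+M}\le X_j\le\gamma_{j-M},\qquad1\le j\le\cN(-R).
\end{equation}
Integration by parts then gives $\Gamma_N\le CM$. Here and below the complement of $\cG$ makes a negligible contribution to expectations, since the integrands are $O(N^{10})$.

\begin{proposition}\label{comp}
Consider a second ensemble satisfying {\rm(V1), (V2)}, with the same $\beta$ and with $\tilde N\in[N,2N]$ eigenvalues. Mark its quantities by a tilde. Then for all $k\ge1$,
$$
\big\|\Law(X_1,\dots,X_k)-\Law(\tilde X_1,\dots,\tilde X_k)\big\|
\le C(\Gamma_N+\tilde\Gamma_{\tilde N})\Big(\frac{k+\log^2N}N\Big)^{1/3}.
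$$
\end{proposition}

For a positive, strictly monotone function $T$, set
$$
\sigma_T^2(f)=\frac1{\beta\pi^2}\iint f'(s)f'(s')\log\Big|\frac{T(s)+T(s')}{T(s)-T(s')}\Big|\,ds\,ds'.
$$
The next statement is Johansson's theorem \cite{J}, with a potential that may depend on $N$.

\begin{proposition}\label{clt}
Let $V$ be one-cut regular. Then $\Gamma_N\le C$. For $f\in C_c^\infty(a,b)$, the variable $\int f\,d\Delta$ converges to a normal law of variance $\sigma_T^2(f)$, where $T(\lambda)=\sqrt{(b-\lambda)/(\lambda-a)}$. For $V=\lambda^2/2$ the mean of this law is $(\frac12-\frac1\beta)\pi^{-1}\int f(\lambda)(4-\lambda^2)^{-1/2}d\lambda$.
\end{proposition}

Finally, let $w$ be a smooth function that vanishes on $[2,\infty)$ and satisfies
\begin{equation}\label{wdec}
|w^{(j)}(s)|\le C_j(1+|s|)^{-1-j},\qquad j\ge0.
\end{equation}
Define
$$
\Xi_0w(s)=w(s)\sqrt{s_+}+\mathrm{p.v.}\!\int\frac{w(t)\rho(t)}{s-t}\,dt,\qquad
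\cQ(w)=\frac12\iint w[s,t]^2\rho(s)\rho(t)\,ds\,dt .
$$
For $s<0$ the finite part of $\int\rho(t)(s-t)^{-2}dt$ vanishes. Therefore $(\Xi_0w)'(s)=\mathrm{p.v.}\int(w(s)-w(t))(s-t)^{-2}\rho(t)\,dt$, and
\begin{equation}\label{Qid}
\cQ(w)=\int w\,(\Xi_0w)'\rho .
\end{equation}

\begin{proposition}\label{meso}
Let $N^c\le\ell\le N^{2/3-c}$. Let $\chi_N$ be smooth functions supported in $[-2,2]$, with $\chi_N(0)=1$ and with each derivative bounded uniformly in $N$. Put $v(\xi)=\ell^{-1/2}w(\xi/\ell)\chi_N(\xi/R)$.
\begin{enumerate}
\item[(a)] If $t_N\to t$, the distance between the laws of $\{\xi_j\}$ and $\{\xi_j+t_Nv(\xi_j)\}$ tends to $\erf\big(|t|\sqrt{\beta\cQ(w)/8}\big)$.
\item[(b)] After subtraction of a constant depending on $N$, the sum $\sum_{j\ge1}(\Xi_0w)(\xi_j/\ell)$ converges to the centered normal law of variance $\cQ(w)/\beta$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem \ref{thm1}}
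Use Proposition \ref{comp} to compare the given ensemble with the Gaussian ensemble of size $N$. Then compare the Gaussian ensembles of sizes $2^iN$ and $2^{i+1}N$, for $i\ge0$. Their constants $\Gamma$ are bounded by Proposition \ref{clt}, so the errors sum to the bound in \eqref{main}. As $i\to\infty$ with $k$ fixed, $\zeta$ tends to the identity, and the laws converge weakly to $\Law(\mathfrak a_1,\dots,\mathfrak a_k)$. Total variation is lower semicontinuous under weak convergence. This proves (i), and with Proposition \ref{clt} also the sufficiency in (ii).

For the lower bounds, let $V$ be one-cut regular. Fix a small $t>0$ and a nonzero $f\in C_c^\infty(-t^{2/3},0)$, and consider
$$
Y=\sum_{1\le j\le tN}f(N^{-2/3}X_j)-N\int f\rho .
$$
On $\cG$ this equals $\int f\circ\vartheta_N\,d\Delta$. As $\Gamma_N$ is bounded, $\vartheta_N$ may be replaced by $\vartheta$ in the limit. So $Y$ converges to a normal law $\mathsf n_f$ of variance $\sigma^2_{T_1}(f)$, where $T_1=T\circ\vartheta^{-1}$.

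Evaluate the same function $Y$ on the unfolded Gaussian ensemble of size $KN$, with $K$ a fixed integer. By Proposition \ref{clt} it converges to a normal law. As $K\to\infty$, that law tends to the centered normal law $\mathsf n_f^0$ of variance $\sigma^2_{T_0}(f)$, where $T_0(s)=\sqrt{-s}$. By (i), the first $\lfloor tN\rfloor$ points of this ensemble are within distance $C(t/K)^{1/3}$ of the Airy$_\beta$ points. Letting $N\to\infty$ and then $K\to\infty$, we obtain
\begin{equation}\label{low}
\liminf_Nd_N(\lfloor tN\rfloor)\ge\|\mathsf n_f-\mathsf n_f^0\|.
\end{equation}

Suppose that the right side vanishes for all such $f$. Then the logarithmic kernels of $\sigma^2_{T_1}$ and $\sigma^2_{T_0}$ have the same mixed derivative for $-t^{2/3}<s<s'<0$. Their $s$-derivatives both vanish as $s'\to0$, so these derivatives coincide. We have $T_1(s)=c\sqrt{-s}\,(1+O(s))$. Dividing by $\sqrt{-s'}$ and letting $s'\to0$ gives $(c/T_1)'=(1/T_0)'$, and hence $T_1=cT_0$. This means that $\vartheta$ is a multiple of $(\lambda-b)/(\lambda-a)$. But then $Q=\vartheta\vartheta'^2$ has a pole at $a$, which is impossible. So the left side of \eqref{low} is positive for every small $t$. Since $d_N(k)$ is nondecreasing in $k$, (ii) follows.

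For (iii), take $f(s)=f_0(t^{-2/3}s)$ with a fixed nonzero $f_0\ge0$ in $C_c^\infty(-1,0)$. The law $\mathsf n_f^0$ does not depend on $t$, while the mean of $\mathsf n_f$ has absolute value of order $t^{1/3}$. Test the two laws on a half-line that ends at this mean, and use \eqref{low}. \qed

\subsection{Proof of Theorem \ref{thm2}}
Put $t_N=\kappa\ell^{p+1/2}N^{-2(p-1)/3}$. Since $D_N(\ell)$ is nondecreasing in $\ell$, it suffices to treat the case in which $t_N\to t$ with $0<|t|<\infty$. Then $N^c\le\ell\le N^{2/3-c}$. By \eqref{main} and \eqref{box}, the $X_j$ in $[-\ell,\infty)$ are at distance $o(1)$ from the Airy$_\beta$ points there. So it remains to find the distance between $\{\xi_j\}_{j\ge1}$ and $\{\zeta(\xi_j)\}_{j\ge1}$ on $[-\ell,\infty)$. By hypothesis,
\begin{equation}\label{zexp}
\zeta(\xi)-\xi=(t+o(1))\,\ell^{-1/2}(\xi/\ell)^p\,u_N(\xi/R),
\end{equation}
where $o(1)$ does not depend on $\xi$, and $u_N$ is holomorphic and uniformly bounded in $|z|<3$, with $u_N(0)=1$.

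We first find the cheapest extension of the displacement $s^p$ beyond $[-1,\infty)$. Let
$$
c_j=\binom{-1/2}j,\qquad q(z)=\sum_{j=0}^pc_jz^{p-j},\qquad F(z)=q(z)\sqrt{z+1}.
$$
One checks that
$$
\frac d{dx}\Big[(1+x)^{1/2}\sum_{j=0}^pc_jx^j\Big]=(p+\tfrac12)\,c_p\,x^p(1+x)^{-1/2}.
$$
Taking $x=1/z$, we see that $z^{p+1/2}-F(z)=O(z^{-1/2})$ at infinity, and that the coefficient of $z^{-p-1/2}$ in $F$ is $c_p^2/2$. Define
$$
w_1(s)=\begin{cases}s^p,&s\ge-1,\\ s^p-q(s)\sqrt{1+1/s},&s<-1,\end{cases}
\qquad f_1(s)=q(s)\sqrt{(s+1)_+}.
$$
On the upper side of $\R$, the imaginary part of $z^{p+1/2}-F$ is $\pi\rho w_1$. Hence $z^{p+1/2}-F(z)=\int w_1(t)\rho(t)(t-z)^{-1}dt$, and taking real parts gives $\Xi_0w_1=f_1$. The function $z^{p+1/2}F'(z)$ is holomorphic off $[-1,0]$, and its residue at infinity gives
\begin{equation}\label{Ap}
\int_{-1}^0s^pf_1'(s)\rho(s)\,ds=(p+\tfrac12)\frac{c_p^2}2=A_p .
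\end{equation}

To smooth these functions, let $\theta$ be a smooth probability density supported near $1$, and set
$$
w(s)=\chi(s_+)\int r^pw_1(s/r)\theta(r)\,dr,\qquad f(s)=\int r^{p+1/2}f_1(s/r)\theta(r)\,dr .
$$
Then $w$ is smooth and satisfies \eqref{wdec}, and $\Xi_0w=f$ on $(-\infty,1]$. As $\supp\theta$ shrinks to $\{1\}$, we have $w\to w_1$ locally uniformly on $(-\infty,0]$ and $f'\to f_1'$ in $L^1_{\rm loc}$. By \eqref{Qid} and \eqref{Ap},
\begin{equation}\label{conv}
\cQ(w)\to A_p,\qquad\int s^pf'(s)\rho(s)\,ds\to A_p .
\end{equation}

For the upper bound take $\supp\theta\subset(1,2)$ and $\chi_N=\chi u_N$. By \eqref{zexp}, $\zeta$ agrees on $[-(1+c)\ell,\ell]$ with a map of the form in Proposition \ref{meso}(a). On $\cG$ the two maps produce the same points in $[-\ell,\infty)$. Hence $\limsup D_N(\ell)\le\erf(|t|\sqrt{\beta\cQ(w)/8})$.

For the lower bound take $\supp\theta\subset(\frac12,1)$. Then $\sum_{j\ge1}f(\xi_j/\ell)$ depends only on the points in $[-\ell,\infty)$. By Proposition \ref{meso}(b) it is asymptotically normal, with variance $\cQ(w)/\beta$. By \eqref{zexp} and \eqref{box}, replacing each $\xi_j$ by $\zeta(\xi_j)$ shifts it on $\cG$ by $t\int s^pf'\rho+o(1)$. Two normal laws with variance $\sigma^2$ and means differing by $h$ are at distance $\erf(|h|/\sqrt{8\sigma^2})$. By \eqref{conv}, both bounds converge to $\erf(|t|\sqrt{\beta A_p/8})$ as $\supp\theta$ shrinks. \qed

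\subsection{Proof of Corollary \ref{cor}}
Choose the dilation so that $\supp\mu=[-1,1]$. Then $y(z)$ is a positive multiple of
$$
\sqrt{z^2-1}\,\sum_{j=0}^{m-1}\binom{2j}j4^{-j}z^{2m-2-2j}.
$$
The sum is positive on $\R$, so $V$ is one-cut regular. The logarithmic derivative of the sum at $1$ is $\frac43(m-1)$, and
$$
y(1+s)=2^{3/2}m\sqrt s\,\Big(1+\frac{16m-13}{12}s+\cdots\Big).
$$
This gives $\vartheta(1+s)=2m^{2/3}s\,(1+\frac{16m-13}{30}s+\cdots)$, and hence the stated values of $p$ and $\kappa$. By \eqref{box}, $-X_k\asymp-\xi_k\asymp k^{2/3}$ on $\cG$ for $2M\le k\le cN$. So statements about half-lines and about the first $k$ points are equivalent, with $\ell\asymp k^{2/3}$. Now apply Theorems \ref{thm1} and \ref{thm2}. \qed

\section{Rigidity and the fluctuations of linear statistics}\label{s3}

\subsection{Proof of Proposition \ref{rig}}
In the one-cut regular case sharper bounds are known \cite{BMP}. The following argument needs no regularity. It combines the probabilistic use of Lagrange polynomials \cite{Am,AMR} with the potential theory of polynomials with simple zeros \cite{Bl}.

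In this proof the eigenvalues are unordered. Put
$$
U(z)=N\int\log|z-t|\,d\mu_N(t),\qquad P(z)=\prod_j(z-\lambda_j),\qquad P_j(z)=\frac{P(z)}{z-\lambda_j}.
$$
The density of $\mu_N$ is bounded, so $U$ oscillates by at most $1$ on discs of radius $N^{-2}$. By the maximum principle, $m_j=\max_{\mathbb C}|P_j|e^{-U}$ is attained at a point $t\in\supp\mu_N$. Then $|P_j|\le e|P_j(t)|$ within distance $N^{-2}$ of $t$. By Cauchy's estimate, $|P_j|\ge|P_j(t)|/2$ within distance $cN^{-2}$ of $t$.

Given the other eigenvalues, $\lambda_j$ has density proportional to $(|P_j|e^{-U-N\phi_N})^\beta$. We have just seen that the integral of this function is at least $cN^{-2}m_j^\beta$. The function is at most $m_j^\beta e^{-\beta N\phi_N}$, and $\phi_N(x)\ge c\log|x|$ for large $|x|$. Hence the inequality
\begin{equation}\label{lag}
|P_j(\lambda_j)|\,e^{-U(\lambda_j)-N\phi_N(\lambda_j)}\ge e^{-\tau}m_j
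\end{equation}
fails with probability at most $CN^2e^{-\beta\tau/2}$. Take $\tau=C_0\log N$ with $C_0$ large, and let $\cG$ be the event that \eqref{lag} holds for all $j$. On $\cG$ we have $N\phi_N(\lambda_j)\le\tau$, and so $|\lambda_j|\le B$.

Let $F=\log|P|-U$. This function vanishes at infinity, and its maximum $F^*\ge0$ is attained on $\supp\mu_N$. Thus $m_j\ge e^{F^*}/(2B)$. By \eqref{lag}, $|P_j|\le e^{\tau+1}|P_j(\lambda_j)|$ within distance $N^{-2}$ of $\lambda_j$. Therefore $|P_j|\ge|P_j(\lambda_j)|/2$ within distance $r=e^{-2\tau}$ of $\lambda_j$. It follows that $F\ge F^*-4\tau$ on each circle $|z-\lambda_j|=r$. Outside the corresponding discs $F$ is superharmonic on the Riemann sphere, so the same bound holds there. At infinity it gives $F^*\le4\tau$. Hence $|F|\le4\tau$ for $\im z\ge r$.

Now $F$ is the real part of $\mathcal F(z)=\int\log(z-t)\,d\Delta(t)$. So $|\mathcal F'(x+i\eta)|\le C\tau/\eta$ for $\eta\ge2r$. Trivially also $|\mathcal F'(x+i\eta)|\le CN/\eta^2$. Integrating in $\eta$, we find
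$$
\Big|\int\arg(x+2ir-t)\,d\Delta(t)\Big|\le C\tau^2 .
$$
The function $\pi^{-1}\arg(x+2ir-t)$ takes values in $[0,1]$, and differs from $\mathbf 1_{t\ge x}$ by at most $1/N$ when $|t-x|\ge1/N$. Intervals of length $2/N$ have bounded $N\mu_N$-measure. Using the last display at $x\pm1/N$, we obtain $|\Delta([x,\infty))|\le C\tau^2$. \qed

\subsection{Auxiliary identities}
The following integration by parts is the basis of \cite{J}, and of its version by Stein's method in \cite{LLW}. Let $x$ stand for either $\lambda$ or $\xi$. Write $W$ for $NV_N/2$ and $\nu$ for $N\mu_N$ in this variable. For a real, compactly supported $v\in C^3$, put $\cL_v=\sum_jv(x_j)\partial_j$ and
\begin{align*}
S_v&=\sum_jv'(x_j)+\beta\sum_{i<j}v[x_i,x_j]-\beta\sum_j(vW')(x_j),\\
I_v&=\sum_jv'(x_j)^2+\beta\sum_{i<j}v[x_i,x_j]^2+\beta\sum_j(v^2W'')(x_j).
\end{align*}
Thus $S_v$ is the logarithmic derivative of \eqref{PN} along the flow of $v$, and $\E[S_vF]=-\E[\cL_vF]$. Differentiation gives $\cL_vS_v=S_{vv'}-I_v$. Hence
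\begin{equation}\label{fish}
\E S_v=0,\qquad\E S_v^2=\E I_v,\qquad\frac d{dt}\E e^{itS_v}=t\,\E\big[e^{itS_v}(S_{vv'}-I_v)\big].
\end{equation}
In particular,
\begin{equation}\label{stein}
\E|I_v-\sigma^2|\to0\ \text{ and }\ \E I_{vv'}\to0\quad\Longrightarrow\quad S_v\to N(0,\sigma^2)\text{ in law}.
\end{equation}
Put $\Xi v(x)=v(x)W'(x)-\int v[x,t]\,d\nu(t)$. The Euler--Lagrange equation for $\nu$ gives
\begin{equation}\label{loop}
S_v=-\beta\int\Xi v\,d\Delta+\frac\beta2\iint v[x,t]\,d\Delta(x)\,d\Delta(t)+\Big(1-\frac\beta2\Big)\sum_jv'(x_j).
\end{equation}
On $\cG$ the double integral is at most $M^2\iint|\partial_x\partial_tv[x,t]|\,dx\,dt$, by integration by parts.

\begin{lemma}\label{stj}
Let $z$ lie in a small fixed disc about $b$, with $|y_N(z)|\ge c$ and $\eta=|\im z|\ge cM^{-3}$. Then
$$
\E\Big[\Big|\int\frac{d\Delta(\lambda)}{z-\lambda}\Big|^2;\cG\Big]^{1/2}\le\frac{C\Gamma_N}\eta .
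$$
\end{lemma}

\begin{proof}
Apply \eqref{loop} to the real and imaginary parts of $v(\lambda)=\chi(\lambda/B)/(N(z-\lambda))$. On $[-B,B]$,
$$
\Xi v(\lambda)=\frac{y_N(z)}{z-\lambda}-\frac12V_N'[z,\lambda].
$$
The last term has bounded $C^{10}$ norm, so it contributes $O(\Gamma_N)$. On $\cG$ we have $N^{-1}\sum_j|z-\lambda_j|^{-2}\le C/\eta$. So $\sum_j|v'(\lambda_j)|\le C/\eta$, and $|I|\le C/\eta^2$ for both parts of $v$. The double integral in \eqref{loop} is $O(M^2/(N\eta^2))$. Now use \eqref{fish}.
\end{proof}

\subsection{Proof of Proposition \ref{clt}}
Write $y_N(z)=r_N(z)\sqrt{(z-a_N)(z-b_N)}$. In a fixed neighborhood of $[a,b]$, the function $r_N$ is holomorphic and bounded away from zero. For $\|f\|_{C^{10}}\le1$ set
$$
\psi_N(\lambda)=\frac1{\pi r_N(\lambda)}\int_{a_N}^{b_N}\frac{f[\lambda,t]\,dt}{\sqrt{(t-a_N)(b_N-t)}},
$$
and let $v$ be $\psi_N/N$ times a cutoff that equals $1$ near $[a,b]$. Then $\Xi v-f$ is constant near $[a,b]$. For $f=(z-\lambda)^{-1}$ this is a residue calculation, and the general case follows by approximation (cf.\ \cite{BFG}). On $\cG$ all eigenvalues lie near $[a,b]$, so \eqref{loop} reads
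$$
\beta\int f\,d\Delta=-S_v+\Big(1-\frac\beta2\Big)\int\psi_N'\,d\mu_N+O(M^2/N).
$$
We have $|I_v|\le C$, and so $\Gamma_N\le C$ by \eqref{fish}.

Let $\psi=\lim\psi_N$. Then $I_{vv'}=O(N^{-2})$, and on $\cG$
$$
I_v\to\frac\beta2\iint\psi[\lambda,t]^2\,d\mu\,d\mu+\frac\beta2\int\psi^2V''\,d\mu=\beta\int\psi f'\,d\mu .
$$
By \eqref{stein}, $\int f\,d\Delta$ is asymptotically normal with variance $\beta^{-1}\int\psi f'\,d\mu$. Put $\lambda=\frac{a+b}2+\frac{b-a}2\cos\alpha$ and $f=\sum_j f_j\cos j\alpha$. Then $\psi\,d\mu/d\lambda=\pi^{-1}\sum_j f_j\sin j\alpha$, so the variance is $(2\beta)^{-1}\sum_j jf_j^2$. This equals $\sigma_T^2(f)$, because $T=\tan(\alpha/2)$. The value of the mean in the Gaussian case is the one found in \cite{J}. \qed

\subsection{Proof of Proposition \ref{meso}}
We work in the variable $\xi$, in which $|W''|\le CR^{-1/2}$ on $[-3R,3R]$. Put $\langle x\rangle=1+|x|/\ell$. From \eqref{wdec},
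\begin{equation}\label{vb}
|v[x,t]|\le\frac{C\ell^{-3/2}}{\langle x\rangle\langle t\rangle},\qquad
|\partial_x\partial_tv[x,t]|\le\frac{C\ell^{-7/2}}{\langle x\rangle^2\langle t\rangle^2}.
\end{equation}
On $\cG$ the measures $\ell^{-3/2}\sum_j\delta_{\xi_j/\ell}$ converge vaguely to $\rho(s)\,ds$, and they give mass at most $Cs^{3/2}$ to $[-s,s]$ for $s\ge1$. Hence the middle term of $I_v$ tends to $\beta\cQ(w)$. The other two terms are $O(\ell^{-3/2})$ and $O((\ell/R)^{1/2})$. The function $vv'$ obeys the same bounds as $v$, with an additional factor $\ell^{-3/2}$. By \eqref{stein}, $S_v$ converges to $N(0,\beta\cQ(w))$.

(a) Let $e^\Lambda$ be the density, with respect to the ensemble, of its pullback under the map $\xi\mapsto\xi+t_Nv(\xi)$. Since $\|v'\|_\infty\to0$, Taylor's formula gives
$$
\Lambda=t_NS_v-\tfrac12t_N^2I_v+o(1)\quad\text{on }\cG .
$$
So $\Lambda$ converges to $N(-\sigma^2/2,\sigma^2)$ with $\sigma^2=t^2\beta\cQ(w)$. The distance in question is $\E(1-e^\Lambda)_+$, which tends to $\erf(\sigma/\sqrt8)$.

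(b) Put $r(\xi)=\zeta'(\xi)\sqrt{\zeta(\xi)/\xi}$. On $[-3R,3R]$, the density of $\nu$ is $r\rho$, and the derivative of $N\phi_N$ is $r\sqrt{\xi_+}$. Choose $\chi_N(s)=\chi(s)/r(Rs)$, and let $K=R/\ell$. Then
$$
\Xi v(\xi)=\big(\Xi_0[w\,\chi(\cdot/K)]\big)(\xi/\ell).
$$
The function $\rho w(1-\chi(\cdot/K))$ is supported in $(-\infty,-K]$, and its $j$th derivative is $O(|s|^{-1/2-j})$. So its Hilbert transform has derivative $O((K+|s|)^{-3/2})$, and total variation $O(K^{-1/2})$. The variation of $\Xi_0w$ on $[K,\infty]$ is also $O(K^{-1/2})$. On $\cG$ the measure $\Delta$ vanishes on $[\ell,R]$. Consequently
$$
\int\Xi v\,d\Delta=\int_{\xi\le\ell}(\Xi_0w)(\xi/\ell)\,d\Delta(\xi)+O(MK^{-1/2}).
$$
By \eqref{vb}, the last two terms in \eqref{loop} equal a constant plus $O(M^2\ell^{-3/2})$. Thus the sum in (b) is $-S_v/\beta+\mathrm{const}+o(1)$ on $\cG$. \qed

\section{The comparison of two ensembles}\label{s4}

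We now prove Proposition \ref{comp}. We use the same $R$ and $M$ for both ensembles, and we let the label $1$ go to the first eigenvalue with $\xi<R$. On $\cG$ this agrees with the previous labelling.

\subsection{The conditional law}
Let $\epsilon>0$ be a small absolute constant, fixed in Section \ref{sbar}. Put
$$
L=\epsilon R,\qquad L_1=L/M^3,\qquad n_1=\lfloor\cN(-L+2L_1)\rfloor,\qquad n_2=\lfloor\cN(-L+L_1)\rfloor .
$$
Let $\cB$ be the set of strictly decreasing vectors $(X_1,\dots,X_{n_2})$ that satisfy \eqref{box}. Let $\omega$ be the configuration of all eigenvalues other than those labelled $1,\dots,n_1$. We call $\omega$ \emph{admissible} if \eqref{box} holds for $n_1<j\le n_2$. In what follows $\omega$ is admissible.

Let $\nu_0$ be the restriction of $\rho(X)\,dX$ to $[\gamma_{n_2},0]$, and put $\Delta_0=\sum_{j=1}^{n_2}\delta_{X_j}-\nu_0$. Let $Z=\zeta^{-1}$. In the variable $\xi$, write $\Delta^{\rm in}=Z_*\Delta_0$ and $\Delta^{\rm out}=\Delta-\Delta^{\rm in}$. Note that $\Delta^{\rm out}$ depends only on $\omega$. Define
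\begin{align*}
W_0(X)&=\int\log|X-t|\,d\nu_0(t)+\tfrac23X_+^{3/2},\\
H_0&=-\sum_{1\le i<j\le n_2}\log(X_i-X_j)+\sum_{j=1}^{n_2}W_0(X_j).
\end{align*}
Substitute $\log|\xi_i-\xi_j|=\log|X_i-X_j|+\log Z[X_i,X_j]$ in \eqref{PN}, and make the same substitution in the potential of $Z_*\nu_0$. We find that, given $\omega$, the logarithm of the density of $(X_1,\dots,X_{n_1})$ is, up to a constant,
\begin{equation}\label{cond}
-\beta H_0+\frac\beta2\iint\log Z[X,Y]\,d\Delta_0(X)\,d\Delta_0(Y)+\sum_{i=1}^{n_1}h_0(X_i),
\end{equation}
where
$$
h_0(X)=\Big(1-\frac\beta2\Big)\log Z'(X)+\beta\int\log|Z(X)-t|\,d\Delta^{\rm out}(t).
$$

The function $\log Z[X,Y]$ is holomorphic and bounded by $1$ for $|X|,|Y|\le16R$. Put $\mm_j=\int(X/4R)^j\,d\Delta_0$ for $j\ge1$, and note that $\Delta_0$ has total mass zero. The second term of \eqref{cond} is then $\frac12\langle\mm,A\mm\rangle$, for a symmetric matrix $A$ with $|A_{jl}|\le\beta4^{-j-l}$. Let $J=\beta\operatorname{diag}(4^{-j})$ and $\Sigma=J+A$. By the Cauchy--Schwarz inequality, $0\le\Sigma\le2J$.

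Given the eigenvalues, draw a Gaussian vector $g\in\ell^2$ with mean $\Sigma\mm$ and covariance $\Sigma$. Its density with respect to the centered Gaussian law is $\exp(\langle g,\mm\rangle-\frac12\langle\mm,\Sigma\mm\rangle)$. So the law $\Pi'$ of $(X_1,\dots,X_{n_1})$ given $(\omega,g)$ has density proportional to
\begin{equation}\label{cond2}
\exp\Big(-H+\sum_{i=1}^{n_1}h(X_i)\Big)
\end{equation}
on $\zeta(R)>X_1>\dots>X_{n_1+1}$, where
$$
H=\beta H_0+\tfrac12\langle\mm,J\mm\rangle,\qquad h(X)=h_0(X)+\sum_{j\ge1}g_j(X/4R)^j .
$$
The function $H$ of $n_2$ variables is now \emph{the same for both ensembles}. Let $\Pi$ be $\Pi'$ conditioned on $\cB$.

\subsection{The size of the external field}
Put
$$
u(X)=\Big(1+\frac XL\Big)^{-1/3},\qquad
\Theta=1+\sup_{-L+\frac32L_1\le X\le L/3}\frac{(X+L)\,|h'(X)|}{u(X)} .
$$

\begin{lemma}\label{field}
$\E[\Theta^2;\ \omega\text{ admissible}]\le C\Gamma_N^2$.
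\end{lemma}

\begin{proof}
It suffices to work on $\cG$. Let $t_0=Z(\gamma_{n_2})$, let $\mathcal C$ be the circle $|z|=|t_0|$, and put $G(z)=\int(z-t)^{-1}d\Delta(t)$, all in the variable $\xi$. For $z\in\mathcal C$ with $|z-t_0|\ge L_1$ we have
$$
\E[|G(z)|^2;\cG]^{1/2}\le C\Gamma_N/|z-t_0| .
$$
For $|z-t_0|\le L/10$ this is Lemma \ref{stj}. For the other $z$ it follows from the definition of $\Gamma_N$, since $z$ is then at distance at least $cR$ from $\supp\Delta$. For $|z-t_0|<L_1$ we use $|G(z)|\le CM/|z-t_0|$. As $M(L_1/L)^{1/3}=1$, the variable
$$
\Theta_0=L^{-1/3}\oint_{\mathcal C}|z-t_0|^{1/3}|G(z)|\,|dz|
$$
satisfies $\E[\Theta_0^2;\cG]\le C\Gamma_N^2$.

Let $\Delta^\circ$ be the restriction of $\Delta$ to the inside of $\mathcal C$, plus a point mass at $t_0$ that makes the total mass zero. For $f$ holomorphic on the closed disc, and for $t_0<x\le|t_0|/2$, Cauchy's formula gives
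\begin{align*}
\int f\,d\Delta^\circ&=\frac1{2\pi i}\oint_{\mathcal C}(f(z)-f(t_0))G(z)\,dz,\\
\int\frac{d(\Delta-\Delta^\circ)(t)}{x-t}&=\frac1{2\pi i}\oint_{\mathcal C}\frac{(z-t_0)G(z)}{(z-x)(x-t_0)}\,dz .
\end{align*}
Here $|z-x|\ge c(x-t_0+|z-t_0|)\ge c(x-t_0)^{1/3}|z-t_0|^{2/3}$. So the second expression is at most $C\Theta_0L^{1/3}(x-t_0)^{-4/3}$.

By \eqref{box}, $\Delta^{\rm in}-\Delta^\circ$ is a sum of at most $M$ terms $\pm(\delta_{\xi_j}-\delta_{t_0})$, with $|\xi_j-t_0|\le CM/\sqrt L$. Also $Z(X)-t_0\asymp X+L$ on the interval in the definition of $\Theta$. Taking $f=(\zeta/4R)^j$ and $x=Z(X)$, we conclude that
$$
\sup_j|\mm_j|\le C(1+\Theta_0),\qquad|h_0'(X)|\le C(1+\Theta_0)\frac{u(X)}{X+L}.
$$
Finally $|h'-h_0'|\le C\|g\|/R$, and the conditional expectation of $\|g\|^2$ given the eigenvalues is at most $C(1+\sup_j\mm_j^2)$.
\end{proof}

\subsection{A barrier}\label{sbar}
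Let $\Phi_s$ be the flow of the vector field $u$, acting on each coordinate, and put $\cL=\sum_{j=1}^{n_2}u(X_j)\partial_j$. On $[-L+L_1/2,L]$ we have
\begin{equation}\label{uder}
|u^{(j)}|\le CML_1^{-j},\qquad0\le j\le3 .
\end{equation}
So for $|s|\le1$ the flow moves the coordinates of a point of $\cB$ by $O(M)$, and $\Phi_s'=1+o(1)$ there. The first $n_1$ coordinates stay in the interval in the definition of $\Theta$.

\begin{lemma}\label{bar}
If $\epsilon$ is small enough, then on $\Phi_s\cB$, for $|s|\le1$ and $i\le n_1$,
$$
\partial_i\cL H\ge c\sqrt L\,\frac{u(X_i)}{X_i+L}.
$$
\end{lemma}

\begin{proof}
We have $\cL H_0=\sum_j(uW_0')(X_j)-\sum_{i<j}u[X_i,X_j]$. Put $\Psi=uW_0'-\int u[\cdot,t]\,d\nu_0(t)$. Then
$$
\partial_i\cL H_0=\Psi'(X_i)-\int\partial_1u[X_i,t]\,d\Delta_0(t)+\tfrac12u''(X_i).
$$
On $\Phi_s\cB$ the distribution function of $\Delta_0$ is $O(M\sqrt L)$. By \eqref{uder}, the last two terms are $O(M^{11}L^{-3/2})$.

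The function $W_0'$ extends holomorphically to $\mathbb C\setminus(-\infty,\gamma_{n_2}]$. Off the negative axis, $W_0'(z)=\sqrt z+\int(z-t)^{-1}d\nu_0(t)$, and so
$$
\Psi(z)=\sqrt z\,u(z)+\int\frac{u(t)\,d\nu_0(t)}{z-t}.
$$
On the upper side of the axis, the imaginary part $\varpi(t)$ of $\sqrt z\,u(z)$ equals $\pi\rho(t)u(t)$ for $t>-L$. For $t<-L$ it equals $\frac12|t|^{1/2}|1+t/L|^{-1/3}$. Since $\sqrt z\,u(z)=O(|z|^{1/6})$, Cauchy's formula for the derivative gives
$$
\Psi'(X)=\frac1\pi\int_{-\infty}^{\gamma_{n_2}}\frac{\varpi(t)\,dt}{(X-t)^2}
\ge\frac{\sqrt L}{2\pi}\int_0^\infty\frac{(L/r)^{1/3}\,dr}{(X+L+r)^2}=c_0\sqrt L\,\frac{u(X)}{X+L},
$$
with an absolute constant $c_0>0$. For $X\le L$ the right side is at least $\frac13c_0L^{-1/2}$.

The remaining part of $\partial_i\cL H$ is $\langle\partial_i\mm,J\cL\mm\rangle+\langle\mm,J\partial_i\cL\mm\rangle$. With absolute constants, $|\partial_i\mm_j|\le C/R$ and $|\cL\mm_j|\le CR^{-1}\sum_lu(X_l)\le CL^{3/2}/R$. So the first term is at most $C\beta\epsilon^2L^{-1/2}$ in absolute value. For small $\epsilon$ this is less than half of $\beta\Psi'(X_i)$. The second term is $O(M^5L^{-3/2})$, because $|\mm_j|\le CM\sqrt L$ and $|\partial_i\cL\mm_j|\le CM/(L_1R)$.
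\end{proof}

The function $H$ is a sum of one-body terms and pair terms. For $-L\le X_j<X_i\le L$, the mixed derivative of a pair term is at most $-\beta(X_i-X_j)^{-2}+C\beta R^{-2}$. We fix $\epsilon$ so small that this is negative and that Lemma \ref{bar} holds. Then for strictly decreasing vectors with entries in $[-L,L]$,
\begin{equation}\label{sub}
H(X\wedge Y)+H(X\vee Y)\le H(X)+H(Y),
\end{equation}
where $\wedge$ and $\vee$ denote the coordinatewise minimum and maximum.

\subsection{Monotonicity and total variation}
For probability densities on $\R^n$, write $\pi\prec\pi'$ if
$$
\pi(x)\pi'(y)\le\pi(x\wedge y)\,\pi'(x\vee y)\qquad\text{for all }x,y .
$$
We use the four functions theorem \cite{AD}, \cite[Theorem 2.1]{KR}: if nonnegative functions on $\R^n$ satisfy $f_1(x)f_2(y)\le f_3(x\wedge y)f_4(x\vee y)$ for all $x,y$, then $\int f_1\int f_2\le\int f_3\int f_4$.

\begin{lemma}\label{ord}
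Let $\pi\prec\pi'$. Then the same relation holds for the marginals on the first $k$ coordinates. Moreover $\pi(E)\le\pi'(E)$ for every increasing set $E$, and $\|\pi-\pi'\|=\pi'(E)-\pi(E)$ for some increasing set $E$.
\end{lemma}

\begin{proof}
For the first claim, apply the four functions theorem in the remaining coordinates. For the second, apply it to $\pi\mathbf 1_E,\ \pi',\ \pi,\ \pi'\mathbf 1_E$. For the third, let $E$ be the set of all $x$ such that $x\ge y$ for some $y$ with $\pi'(y)>\pi(y)$. For such $x,y$ we have $\pi(x)\pi'(y)\le\pi(y)\pi'(x)$. So $\pi\le\pi'$ on $E$, while $\pi\ge\pi'$ off $E$. (An increasing set has a boundary of Lebesgue measure zero, so it is measurable.)
\end{proof}

\begin{lemma}\label{dom}
There is a constant $C_1$ with the following property. If $\omega,\tilde\omega$ are admissible and $\delta=C_1(\Theta+\tilde\Theta)/\sqrt L\le1$, then $(\Phi_{-\delta})_*\Pi\prec\tilde\Pi$.
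\end{lemma}

\begin{proof}
For $n_1<j\le n_2$ the interval in \eqref{box} has length at most $CM/\sqrt L$, and $u\ge M/2$ near it. So for large $C_1$,
\begin{equation}\label{buf}
Y_j:=\Phi_{-\delta}(X_j)\le\tilde X_j,\qquad n_1<j\le n_2 .
\end{equation}
We regard the densities of $(\Phi_{-\delta})_*\Pi$ and $\tilde\Pi$ as functions of $n_2$-vectors whose last coordinates are fixed at these values $Y_j$ and $\tilde X_j$. By \eqref{cond2}, the first density is proportional to $\exp(-H(Y)+\sum_{i\le n_1}\tilde h(Y_i)+G(Y))$ on the convex set $\Phi_{-\delta}\cB$, where
$$
G(Y)=-\int_0^\delta(\cL H)(\Phi_sY)\,ds+\sum_{i\le n_1}\big[h(\Phi_\delta Y_i)-\tilde h(Y_i)+\log\Phi_\delta'(Y_i)\big].
$$
By Lemma \ref{bar}, the definition of $\Theta$ and \eqref{uder}, for $i\le n_1$,
$$
\partial_iG\le\frac{u(Y_i)}{Y_i+L}\big(-c\delta\sqrt L+C(\Theta+\tilde\Theta)\big)\le0
$$
if $C_1$ is large.

Now let $Y$ and $\tilde X$ be points at which the first and the second density, respectively, are positive. Since $\Phi_{-\delta}$ moves points to the left, $Y\wedge\tilde X\in\Phi_{-\delta}\cB$ and $Y\vee\tilde X\in\cB$. By \eqref{buf} these two vectors have the correct last coordinates. We have $G(Y\wedge\tilde X)\ge G(Y)$, and the terms with $\tilde h$ cancel. The required inequality therefore follows from \eqref{sub}.
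\end{proof}

\subsection{Proof of Proposition \ref{comp}}
Put $\ell=|\gamma_{k+M}|+2\le C(k+M)^{2/3}$. We may assume that $\ell\le L/4$, since otherwise the claim is trivial. Sample $(\omega,g)$ and $(\tilde\omega,\tilde g)$ independently, and suppose for now that the hypotheses of Lemma \ref{dom} hold. Let $\pi,\tilde\pi$ be the marginals of $\Pi,\tilde\Pi$ on the first $k$ coordinates, and write $\pi^s=(\Phi_s)_*\pi$.

By Lemmas \ref{ord} and \ref{dom} we have $\pi^{-\delta}\prec\tilde\pi$. Exchanging the two ensembles and applying $\Phi_\delta$, we also have $\tilde\pi\prec\pi^\delta$. So for a suitable increasing set $E$,
$$
\|\tilde\pi-\pi^{-\delta}\|=\tilde\pi(E)-\pi^{-\delta}(E)\le\pi^\delta(E)-\pi^{-\delta}(E)\le2\|\pi^\delta-\pi\| .
$$
Consequently
\begin{equation}\label{three}
\|\tilde\pi-\pi\|\le3\|\pi^\delta-\pi\| .
\end{equation}

To bound the right side, replace $u$ by $u_\ell(X)=u(X)\chi(X/\ell)$. The flow of $u_\ell$ fixes $\omega$, and for times at most $1$ it agrees with $\Phi$ on the first $k$ coordinates of points of $\cB$. The logarithmic derivative of $\Pi'$ along this flow is
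$$
S=S_v+\langle g-\Sigma\mm,\cL_v\mm\rangle,\qquad v=(u_\ell\circ\zeta)/\zeta' ,
$$
with $S_v$ and $\cL_v$ taken in the variable $\xi$. Integrating along the flow, and using $\|\Pi-\Pi'\|=\Pi'(\cB^c)$, we get
\begin{equation}\label{flow}
\|\pi^\delta-\pi\|\le\frac\delta2\int|S|\,d\Pi'+2\Pi'(\cB^c).
\end{equation}

The function $v$ is bounded and supported in $[-3\ell,3\ell]$, and $|v'|\le C/\ell$. So $|v[\xi_i,\xi_j]|\le C/(\ell+|\xi_j|)$, and $v[\xi_i,\xi_j]$ vanishes unless one of the two points lies in $[-3\ell,3\ell]$. On $\cG$ this interval contains at most $C\ell^{3/2}$ eigenvalues, and $\sum_j(\ell+|\xi_j|)^{-2}\le C\ell^{-1/2}$. Also $|W''|\le CR^{-1/2}$ on the interval. Hence $|I_v|\le C\ell$ on $\cG$, and $\E S_v^2\le C\ell$ by \eqref{fish}. Given the eigenvalues, the second term of $S$ is a centered Gaussian variable. On $\cG$ its variance is at most $C\ell^3/R^2\le C\ell$. Thus
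\begin{equation}\label{Sb}
\E[S^2;\ \omega\text{ admissible}]\le C\ell .
\end{equation}

Combining \eqref{three} and \eqref{flow}, we see that the conditional laws of $(X_1,\dots,X_k)$ and $(\tilde X_1,\dots,\tilde X_k)$ are at distance at most
$$
2\delta\Big(1+\int|S|\,d\Pi'\Big)+7\Pi'(\cB^c)+\tilde\Pi'(\cB^c).
$$
This bound holds trivially when $\delta>1$. Now average over $(\omega,g)$ and $(\tilde\omega,\tilde g)$. By Proposition \ref{rig}, the inadmissible configurations and the last two terms contribute $O(N^{-100})$. By the Cauchy--Schwarz inequality, Lemma \ref{field} and \eqref{Sb}, the first term contributes at most
$$
C(\Gamma_N+\tilde\Gamma_{\tilde N})\sqrt{\ell/L}\le C(\Gamma_N+\tilde\Gamma_{\tilde N})\Big(\frac{k+M}N\Big)^{1/3}.
$$
This proves Proposition \ref{comp}. \qed

\begin{thebibliography}{KSSV}

\bibitem[AD]{AD} R.~Ahlswede and D.~E.~Daykin, \textit{An inequality for the weights of two families of sets, their unions and intersections.} Z. Wahrsch. Verw. Gebiete \textbf{43} (1978), 183--185.

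\bibitem[Am]{Am} Y.~Ameur, \textit{Repulsion in low temperature $\beta$-ensembles.} Comm. Math. Phys. \textbf{359} (2018), 1079--1089.

\bibitem[AMR]{AMR} Y.~Ameur, F.~Marceca and J.~L.~Romero, \textit{Gaussian beta ensembles: the perfect freezing transition and its characterization in terms of Beurling--Landau densities.} arXiv:2205.15054.

\bibitem[Be]{Be} F.~Bekerman, \textit{Transport maps for $\beta$-matrix models in the multi-cut regime.} Random Matrices Theory Appl. \textbf{7} (2018).

\bibitem[BFG]{BFG} F.~Bekerman, A.~Figalli and A.~Guionnet, \textit{Transport maps for $\beta$-matrix models and universality.} Comm. Math. Phys. \textbf{338} (2015), 589--619.

\bibitem[Bl]{Bl} H.-P.~Blatt, \textit{On the distribution of simple zeros of polynomials.} J. Approx. Theory \textbf{69} (1992), 250--268.

\bibitem[Bo]{Bo} F.~Bornemann, \textit{Asymptotic expansions of the limit laws of Gaussian and Laguerre (Wishart) ensembles at the soft edge.} arXiv:2403.07628.

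\bibitem[BEY]{BEY} P.~Bourgade, L.~Erd\H os and H.-T.~Yau, \textit{Edge universality of beta ensembles.} Comm. Math. Phys. \textbf{332} (2014), 261--353.

\bibitem[BH]{BH} P.~Bourgade and J.~Huang, \textit{Loop equations characterize random matrix statistics.} arXiv:2607.07617.

\bibitem[BMP]{BMP} P.~Bourgade, K.~Mody and M.~Pain, \textit{Optimal local law and central limit theorem for $\beta$-ensembles.} Comm. Math. Phys. \textbf{390} (2022), 1017--1079.

\bibitem[DG]{DG} P.~Deift and D.~Gioev, \textit{Universality at the edge of the spectrum for unitary, orthogonal, and symplectic ensembles of random matrices.} Comm. Pure Appl. Math. \textbf{60} (2007), 867--910.

\bibitem[DKM]{DKM} P.~Deift, T.~Kriecherbauer and K.~T.-R.~McLaughlin, \textit{New results on the equilibrium measure for logarithmic potentials in the presence of an external field.} J. Approx. Theory \textbf{95} (1998), 388--475.

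\bibitem[EKS]{EKS} P.~Eichelsbacher, T.~Kriecherbauer and K.~Sch\"uler, \textit{Precise deviations results for the maxima of some determinantal point processes: the upper tail.} SIGMA \textbf{12} (2016), 093.

\bibitem[J]{J} K.~Johansson, \textit{On fluctuations of eigenvalues of random Hermitian matrices.} Duke Math. J. \textbf{91} (1998), 151--204.

\bibitem[JM]{JM} I.~M.~Johnstone and Z.~Ma, \textit{Fast approach to the Tracy--Widom law at the edge of GOE and GUE.} Ann. Appl. Probab. \textbf{22} (2012), 1962--1988.

\bibitem[KR]{KR} S.~Karlin and Y.~Rinott, \textit{Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions.} J. Multivariate Anal. \textbf{10} (1980), 467--498.

\bibitem[KSSV]{KSSV} T.~Kriecherbauer, K.~Schubert, K.~Sch\"uler and M.~Venker, \textit{Global asymptotics for the Christoffel--Darboux kernel of random matrix theory.} Markov Process. Related Fields \textbf{21} (2015), 639--694.

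\bibitem[KRV]{KRV} M.~Krishnapur, B.~Rider and B.~Vir\'ag, \textit{Universality of the stochastic Airy operator.} Comm. Pure Appl. Math. \textbf{69} (2016), 145--199.

\bibitem[Kw]{Kw} H.-G.~Kwak, \textit{Operator limits of random matrices: edge universality and sharp approximations.} arXiv:2610.35808.

\bibitem[LLW]{LLW} G.~Lambert, M.~Ledoux and C.~Webb, \textit{Quantitative normal approximation of linear statistics of $\beta$-ensembles.} Ann. Probab. \textbf{47} (2019), 2619--2685.

\bibitem[LMZ]{LMZ} J.~Liu, Q.~Mao and L.~Zhang, \textit{Edgeworth expansions of extreme eigenvalue distributions for random unitary ensembles.} arXiv:2609.39169.

\bibitem[RRV]{RRV} J.~A.~Ram\'irez, B.~Rider and B.~Vir\'ag, \textit{Beta ensembles, stochastic Airy spectrum, and a diffusion.} J. Amer. Math. Soc. \textbf{24} (2011), 919--944.

\bibitem[ST]{ST} E.~B.~Saff and V.~Totik, \textit{Logarithmic Potentials with External Fields.} Springer, Berlin, 1997.

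\bibitem[Sh1]{Sh1} M.~Shcherbina, \textit{Edge universality for orthogonal ensembles of random matrices.} J. Stat. Phys. \textbf{136} (2009), 35--50.

\bibitem[Sh2]{Sh2} M.~Shcherbina, \textit{Fluctuations of linear eigenvalue statistics of $\beta$ matrix models in the multi-cut regime.} J. Stat. Phys. \textbf{151} (2013), 1004--1034.

\bibitem[Sh3]{Sh3} M.~Shcherbina, \textit{Change of variables as a method to study general $\beta$-models: bulk universality.} J. Math. Phys. \textbf{55} (2014), 043504.

\end{thebibliography}
\end{document}
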